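\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tbD}{\widetilde{\mathbf{D}}}
\newcommand{\ev}[1]{\langle #1\rangle}

\newtheorem{Theo}{Theorem}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}

\title[Symmetric $1-$Dependent Colorings of Regular Trees]{Symmetric $1-$Dependent Colorings of Regular Trees with the Optimal Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holroyd and Liggett showed that the integers have a stationary, color-symmetric, $1-$dependent $q-$coloring whenever $q\geq4$. On the $\Delta-$regular tree, Shearer's theorem forces $q\geq\Delta^\Delta/(\Delta-1)^{\Delta-1}$, a bound that equals $4$ when $\Delta=2$. We prove that this bound is exact for all sufficiently large $\Delta$: for every integer $q$ satisfying it, the tree has a $1-$dependent $q-$coloring that is symmetric in the colors and invariant under the automorphisms fixing an end. The construction uses a recursion on families of signed measures.
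\end{abstract}

\maketitle

\section{Introduction}

A (proper) $q-$coloring of a graph is a family of random variables $(X_v)$, indexed by the vertices and taking values in $[q]:=\{1,\dots,q\}$, in which neighbors always differ. It is $1-$dependent if its restrictions to any two sets at distance greater than $1$ are independent, and symmetric if its law is unchanged by permutations of the colors. Holroyd and Liggett found a stationary symmetric $1-$dependent $4-$coloring of $\Z$ in \cite{HL1}, and such a $q-$coloring for each $q\geq 4$ in \cite{HL2}. Further constructions on $\Z$ appear in \cite{HHL,FLS}.

The integers are the case $\Delta=2$ of the $\Delta-$regular tree $\T_\Delta$. Put
$$q_*(\Delta)=\frac{\Delta^\Delta}{(\Delta-1)^{\Delta-1}}.$$
If a color has the same probability at every vertex in a $1-$dependent coloring of $\T_\Delta$, then this probability is at most $1/q_*(\Delta)$, by a theorem of Shearer \cite{Sh} (see also \cite{SS,HL1}). An invariant coloring therefore needs $q_*(\Delta)$ colors, and the theorem of \cite{HL2} says that for $\Delta=2$ there is no other obstruction. The minimum number of colors on $\T_\Delta$ is left open in \cite{HL1}, which also asks about invariance under the automorphisms fixing an end, and for which graphs the one-color bound is sufficient. Products of colorings of paths give exponentially many colors. Tim\'ar \cite{T} obtained an automorphism-invariant $2-$dependent coloring with $3^{\Delta(\Delta+1)/2}$ colors, and Liggett and Tang \cite{LT} extended the colorings of \cite{HL2} to a ray with two leaves attached at its endpoint. We find the exact threshold in all large degrees.

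\begin{Theo}\label{main}
There is a $\Delta_0$ such that the following holds for all $\Delta\geq\Delta_0$. The tree $\T_\Delta$ has a $1-$dependent $q-$coloring that is invariant in law under permutations of the colors, and under all automorphisms fixing a given end, if and only if
$$q\geq\frac{\Delta^\Delta}{(\Delta-1)^{\Delta-1}}.$$
\end{Theo}

The colors need not be equally likely, on these trees or on $\Z$.

\begin{Cor}\label{marg}
Let $\Delta=2$ or $\Delta\geq\Delta_0$, and let $\pi$ be a distribution on finitely many colors with $\max_a\pi(a)\leq1/\lceil q_*(\Delta)\rceil$. Then $\T_\Delta$ has a $1-$dependent coloring with marginal $\pi$, invariant under the automorphisms fixing a given end and under the permutations preserving $\pi$.
\end{Cor}

On $\Z$ the condition reads $\max_a\pi(a)\leq1/4$, and it is also necessary. We do not estimate $\Delta_0$, and our proof does not cover $3\leq\Delta<\Delta_0$ or give invariance under the full automorphism group.

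Section 2 describes the construction. The estimates that it requires are in Section 3, and Section 4 deduces Theorem \ref{main} and Corollary \ref{marg}.

\section{The construction}

Fixing an end gives each vertex $d=\Delta-1$ children. Until the last step of the paper, set
\begin{gather*}
q=\lceil q_*\rceil,\qquad \beta=1/\Delta,\qquad \eta=1-q_*/q,\\
L=\lceil\log^5d\rceil,\qquad k=L+1,\qquad\theta=d^{-1/100},\qquad K=\theta^{-2}.
\end{gather*}
Thus $q\geq ed$, $q\beta\to e$, and $1/q=(1-\eta)\beta(1-\beta)^d$. We take $d$ large. The symbols $C$ and $\delta$ denote positive absolute constants that may change from line to line, and $o(\cdot)$ refers to $d\to\infty$, uniformly in everything else.

The theorem of Baker and W\"ustholz \cite{BW} implies that a nonzero number $\sum_{i=1}^3b_i\log a_i$, with integers $a_i\geq3$ and $|b_i|\leq B$, $B\geq3$, has modulus at least $\exp(-C\log B\prod_i\log a_i)$. Since $q_*$ is not an integer, this applies to $\log q+d\log d-\Delta\log\Delta$, and gives
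\begin{equation}\label{baker}
\eta\geq\exp(-C\log^4d),\qquad\text{so that}\qquad e^{-\delta L}=o(\eta).
\end{equation}

The idea is to color from the leaves up. Let $m_u(a)$ be the conditional probability that the child $u$ has color $a$, given its descendants. If no child has color $a$, it is natural to give it to the parent with probability $q^{-1}\prod_u(1-m_u(a))^{-1}$. This preserves the bound $m\leq\beta$, with almost no room to spare. These probabilities do not sum to $1$, so we add corrections proportional to the gaps $\beta-m_u(a)$. The corrections are nonlinear in the $m_u$, which would destroy $1-$dependence. We therefore carry along signed measures that stand in for the products $m_u(a)m_u(b)\cdots$ and keep the independence exact.

\subsection*{Tables}
A \emph{letter} is a \emph{bar} $\bar c$, a \emph{single} $c$, or a \emph{pair} $(b,c)$, where $b,c\in[q]$. A \emph{word} $h$ consists of at most $k$ bars, then at most $k$ singles, then finitely many pairs. Its length $|h|$ counts each pair twice. Let $T_n$ be the rooted $d-$ary tree of height $n$. A \emph{table} of height $n$ assigns to each word a signed measure $W(h)$ on the proper colorings $y$ of $T_n$ without its root. We require that $W(\emptyset)$ be a strictly positive probability measure, and that the following hold.
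\begin{itemize}
\item[(T1)] $\sum_cW(hc)=\sum_{b,c}W(h(b,c))=W(h)$ and $W(h\bar c)=\beta W(h)-W(hc)$, each identity holding whenever its arguments are words.
\item[(T2)] $W(h;y)=0$ if the last letter of $h$ is a single or pair containing the color of a child of the root.
\item[(T3)] Suppose $c$ is the color of a bar or single of $h$. If $c$ occurs in a later single or pair, then $W(h)=0$. A later bar $\bar c$ simply multiplies $W$ by $\beta$.
\end{itemize}
For fixed $y$, write
$$w(h)=\frac{W(h;y)}{W(\emptyset;y)},\qquad m(c)=w(c),\qquad g(c)=w(\bar c)=\beta-m(c).$$
Call $h$ \emph{simple} if the color of each bar and single occurs nowhere else in $h$. Define the centered values
$$w^\circ(h)=\sum_Jw(h\setminus J)\prod_{o\in J}(-w(o)),\qquad
w^\circ(a;h)=\sum_Jw\bigl(\bar a(h\setminus J)\bigr)\prod_{o\in J}(-w(o)),$$
where $J$ runs over the sets of bars and singles of $h$. The table is \emph{good} if the following hold for all $y$.
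\begin{itemize}
\item[(G1)] $1/(100q)\leq m(c)\leq\beta$ whenever no child of the root has color $c$.
\item[(G2)] If $h$ has $n$ bars and singles in all, and $p$ pairs, then
$$|w^\circ(h)|\leq\theta^nK^pq^{-|h|}\qquad\text{and}\qquad|w^\circ(a;h)|\leq g(a)\,\theta^nK^pq^{-|h|},$$
provided that $h$, respectively $\bar ah$, is a simple word.
\end{itemize}
Inverting the centering and using (T3), we see that for every word,
\begin{equation}\label{wbound}
|w(h)|\leq (K/q^2)^p\prod_{\text{bars}}(\beta+\theta/q)\prod_{\text{singles }c}(m(c)+\theta/q).
\end{equation}

\subsection*{States}
A \emph{state} $\sigma$ consists of a word $h_\sigma$, a pointer to an entry of its last letter, and a flag that may or may not be set. The word must contain a single, and may contain pairs only if it has $k$ singles. The entry pointed to is the \emph{current color}. Write $[h]$ for the indicator of the unflagged state with a word $h$ ending in a single, and put $\omega=\sum_c[c]$ and $\Omega=\omega^{\otimes d}$.

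Let $\varepsilon>0$ be a small absolute constant, to be fixed in Proposition \ref{inverse}. Given a good table and $y$, assign weight $2\beta$ to a bar, $m(c)+\varepsilon/q$ to the single $c$, and $K/q^2$ to a pair. Let $\varpi(h)$ be the product of the weights of the letters of $h$. Then, for each color $x$,
\begin{equation}\label{weight}
\sum_{o\ni x}|w(ho)|\leq m(x)\varpi(h),
\end{equation}
the sum being over letters $o$ for which $ho$ is the word of a state. This is clear if $h=\emptyset$, and follows from (T2) if $m(x)=0$. Otherwise it follows from \eqref{wbound} and (G1). When $o$ is a pair we lose a factor $200K$, but then $h$ has $k$ singles, and $(1+\varepsilon/4)^k\geq200K$.

Now take colorings $y_1,\dots,y_d$, one for each child, and denote the associated quantities by $w_u,m_u,g_u,\varpi_u$. For a function $f$ of $d$ states, write the $u$th word as $h_uo_u$, where $o_u$ is its last letter, and set
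$$\|f\|=\sum_{h_1,\dots,h_d,\ \text{flags}}\ \prod_u\varpi_u(h_u)\ \max_{o_1,\dots,o_d}\ \sum_{\text{pointers}}|f|.$$
The same formula gives a norm for one state. We only use functions for which all these norms are finite.

A function $f$ of one state is \emph{balanced} if its unflagged part involves only words with at most one bar, and there are numbers $\kappa(f),\kappa'(f)$ such that
\begin{equation}\label{bal}
\sum_{\sigma\text{ unflagged}}f(\sigma)W(vh_\sigma)=\kappa(f)W(v),\qquad
\sum_{\sigma\text{ flagged}}f(\sigma)W(h_\sigma)=\kappa'(f)W(\emptyset)
\end{equation}
for every good table and every string $v$ of at most $L$ bars. A function of $d$ states is balanced if it is so in each argument. By (T1), $\Omega$ is balanced.

\subsection*{Operators}
On one state, let $H_a$ put $\bar a$ at the front of the word, let $\Phi$ set the flag, and let $U$ be the projection on unflagged states. The operator $D_c^b$ moves a state off the color $c$ while avoiding $b$, as follows.
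\begin{itemize}
\item If the current color is not $c$, the state is fixed.
\item If it is $c$, and the last letter is a pair with an entry outside $\{b,c\}$, the pointer moves to that entry.
\item Otherwise, append letters (singles until there are $k$, and then pairs), stopping at the first letter with an entry outside $\{b,c\}$. Point to its first such entry. The image is the sum of all states obtainable in this way.
\end{itemize}
By (T1), $D_c^b$ preserves the sums in \eqref{bal}; the remainder after many appended letters tends to $0$ by \eqref{wbound}. Write $D_c=D_c^c$, and for balanced $f$ put
$$\tD_cf=D_cf+\kappa(f)e_c,\qquad e_c=\frac1{1-\beta}\sum_{b\neq c}\bigl([b]-[\bar cb]\bigr)-D_c\omega.$$
By (T1) and (T3), $e_c$ is balanced and $\kappa(e_c)=0$. Like $D_c$, the operator $\tD_c$ produces no state with current color $c$.

A subscript $u$ indicates action on the $u$th child, and boldface the tensor product over all children. Choose $s$ uniformly in $[0,1]$, and let the set $V$ contain each child independently with probability $s$. For $\lambda\in\{1,1-\beta\}$, define
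$$\Gamma^\lambda_{u,c}=\E\Bigl[(1-\lambda\tD_{u,c})\prod_{u'\in V\setminus u}\lambda\tD_{u',c}\Bigr],
\qquad\text{so that}\qquad\sum_u\Gamma^\lambda_{u,c}=1-\lambda^d\tbD_c.$$
The identity follows by differentiating $\prod_u(1-s+s\lambda\tD_{u,c})$.

Let $P$ be a set of at most $2k$ \emph{protected} colors. For $c\in P$ we replace $\bD_c^b$ and $\Gamma^\lambda_{u,c}$ by $0$. For $a\notin P$ put
\begin{gather*}
A=\frac1q\sum_c\bD_c,\quad A^b=\frac1q\sum_c\bD_c^b,\quad
N_u=\sum_c\bD_cH_{u,c},\quad\xi_u=\frac1q\sum_c\Gamma^1_{u,c},\\
B_{u,a}=\Phi_u\bD_aH_{u,a}\,\frac15\sum_{i=0}^{L-1}(1-N_u/5)^i\,\xi_uU_u,\\
Q_a=\frac1q\tbD_a+\sum_uB_{u,a},\qquad S_a=\frac1q\bD_aA^{-1},\\
R=\frac{|P|}q+\sum_u\xi_u(1-U_u)+\sum_u\Phi_u(1-N_u/5)^L\xi_uU_u.
\end{gather*}
The inverses here and below exist by Proposition \ref{inverse}. Write $\equiv$ for equality after flags are forgotten in the output. Then $\sum_{a\notin P}S_a=1$, and summing the geometric series gives $\sum_{a\notin P}Q_a\equiv1-R$. Let
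$$\chi(z)=\frac12\sum_{i\geq0.57L}\binom Li(z/2)^i(1-z/2)^{L-i}.$$
On $[0,2]$ we have $0\leq\chi\leq1/2$, with $\chi(z)\leq e^{-\delta L}$ for $z\leq1.1$ and $\chi(z)\geq1/4$ for $z\geq1.2$. To letters with unprotected colors we attach the operators
\begin{align}
M_a&=Q_a-(Q_a-S_a)\chi(A)+S_aR(1-\chi(A)),\label{Ma}\\
M_{\bar a}&=\beta\eta+\beta(1-\eta)\sum_u\Phi_u\Gamma_{u,a}^{1-\beta}-\sum_uB_{u,a}\label{Mbar}\\
&\qquad+(Q_a-S_a)\chi(A)-S_aR(1-\chi(A)),\notag\\
M_{(b,c)}&=q^{-1}\bD_c^b(A^b)^{-1}S_b.\notag
\end{align}
A single or pair containing a protected color gets the operator $0$, and a protected bar gets $\beta$. Thus
\begin{equation}\label{sums}
\sum_aM_a\equiv1,\qquad\sum_{b,c}M_{(b,c)}=1,\qquad M_{\bar a}\equiv\beta-M_a.
\end{equation}
In \eqref{Ma}, $Q_a$ is the corrected rule described above. The second term keeps the probabilities away from $0$. The third removes a very small error by a Neumann series; an iteration of this kind is used on $\Z$ in \cite{FLS}.

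For a word $h$, let $f_h$ be obtained from $\Omega$ by applying the operators of its letters, the first letter first. At each step, $P$ is the set of colors of the preceding bars and singles. From a good table $W$ of height $n$ we obtain the next table by
\begin{equation}\label{rec}
W'(h;x,y)=\sum_\sigma f_h(\sigma_1,\dots,\sigma_d)\prod_uW(h_{\sigma_u};y_u),
\end{equation}
where $x=(x_u)$ gives the colors of the children, and the sum is over states with current colors $x$.

\section{Preliminary results}

Throughout this section $W$ is good, and $(x,y)$ is a fixed proper coloring. A color is \emph{blocked} if it is some $x_u$, and \emph{free} otherwise. For an operator $X$, let
$$\ev X=\sum_\sigma(X\Omega)(\sigma)\prod_u\frac{w_u(h_{\sigma_u})}{m_u(x_u)},$$
summed as in \eqref{rec}. We use the same notation for one child. The value $w'(h)$ is the bracket of the product of the operators of $h$. By \eqref{weight}, $|\ev X|\leq\|X\Omega\|$. Put
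$$\mu_c=\sum_um_u(c)\in[0,1],\qquad G_c=\sum_ug_u(c)=d\beta-\mu_c.$$

We first check that the construction makes sense. The purpose of the pairs is that a child holding two colors almost never needs a new letter.

\begin{Prop}\label{inverse}
We have $\|1-A\|\leq1-\delta$ and $\|1-A^b\|\leq1-\delta$. The operators of the letters preserve balanced functions, on which
\begin{equation}\label{crude}
\|M_a\|,\ \|M_{\bar a}\|\leq e^{CL},\qquad\|M_{(b,c)}\|\leq C/q^2.
\end{equation}
Moreover, $W'$ is a table.
\end{Prop}

\begin{proof}
The norm is a sum over $h_1,\dots,h_d$ and the flags, so we may suppose $f$ is supported on one choice of these. Let $\mathcal S$ be the set of children whose last letter is a single. On each child, split $D_c^b$ into the part that keeps the word and the part that lengthens it.

Consider the part of $A^b$ that keeps all words. It acts only on pointers. An unprotected color $c$ has no effect unless it is some current color, and gives $0$ if it is the current color of a child in $\mathcal S$. So this part differs from the identity in norm by at most $(|\mathcal S|+2(d-|\mathcal S|)+2k)/q$.

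The part that lengthens the $u$th word has norm at most $m_u(c)+2\varepsilon/q$ if $u\in\mathcal S$. Otherwise the last pair must lie in $\{b,c\}^2$, and the norm is at most $5K/q^2\leq2\varepsilon/q$. The rest of $A^b$ therefore has norm at most
$$\frac1q\sum_c\Bigl(e^{\varepsilon+\sum_{u\in\mathcal S}m_u(c)}-1\Bigr)
\leq C\varepsilon+\frac1q\sum_{u\in\mathcal S}\beta\sum_c\bigl(e^{\Delta m_u(c)}-1\bigr),$$
by convexity. The numbers $z_c=\Delta m_u(c)$ lie in $[0,1]$ and sum to $\Delta$, and at least $q-d$ of them exceed $1/300$. Hence $\sum_cz_c(1-z_c)\geq(q-d-\Delta)/300$. As $e^z-1\leq(e-1)z-z(1-z)/2$ on $[0,1]$, we get $\beta\sum_c(e^{z_c}-1)\leq e-1-\delta$. Altogether,
$$\|1-A^b\|\leq(e-\delta)d/q+C\varepsilon+o(1).$$
Since $q\geq ed$, a small $\varepsilon$ gives the first claim. The same proof applies to $A$, and shows that $\|\bD_c^b\|\leq C$.

Next, $\|H_{u,a}\|\leq2\beta$ and $\|e_c\|\leq C/q$, while applying $\kappa$ to one argument has norm at most $1$ by \eqref{weight}. So any tensor product of $\tD$'s has bounded norm, and \eqref{crude} follows.

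Balance is preserved by $D_c^b$, $\tD_c$, $\Phi$, $U$ and norm limits. The operators $H_{u,c}$ occur only after $\xi_uU_u$, which makes both sums in \eqref{bal} vanish in the $u$th argument. At most $L$ bars are then added before the flag is set, so the result is balanced.

Finally, (T1) for $W'$ is \eqref{sums}, and (T3) is the rule for protected colors. Property (T2) holds because $M_a$ leaves no child with current color $a$, and $\bD_c^b$ and $(A^b)^{-1}$ preserve the absence of $b$. By (T2) and (G1) for $W$, each $W'(h)$ is carried by proper colorings, on which $W'(\emptyset)=\prod_uW(x_u;y_u)$ is positive.
\end{proof}

The bound \eqref{crude} is too weak for short words, for which we need to know that the bracket is nearly multiplicative. We start with one child, and drop the subscript $u$. Call $D_c^b$ and $\tD_c$ \emph{tests}, call $1-D_c^b$ and $1-\lambda\tD_c$ \emph{differences}, and call $qH_c$ a \emph{probe}; each has color $c$. A \emph{centered probe} is $q(H_c-g(c))$. We consider products of these and of $\Phi,U,1-U$. As in the construction, a product has at most $L$ probes, and no $\tD$ between the first probe and the next $\Phi$. Put
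$$\zeta=d^{-0.9},\qquad z_0=1,\qquad z_i=L^{20}q^{-1}\zeta^{i-1}\quad(i\geq1).$$

\begin{Prop}\label{one}
Let $E$ be such a product of $\ell\leq L^9$ factors, of which $\ell'$ are differences or probes. Suppose the differences have $i$ distinct colors other than $x$. Suppose $t$ probes are centered, each with a color that differs from $x$ and occurs in no other factor. Then
$$|\ev E|\leq C^{1+\ell'}\theta^tz_i.$$
If the last probe applied is the uncentered probe $qH_a$, the bound may be multiplied by $qg(a)$. If $E$ consists of tests only, then $\ev E=O(\ell/q)$ if one of them has color $x$, and $\ev E=1+O(\ell/q)$ otherwise.
\end{Prop}

\begin{proof}
As $1-(1-\beta)\tD_c=\beta+(1-\beta)(1-\tD_c)$, we may take $\lambda=1$. Expand each $\tD_c$. Since $\kappa(e_c)=0$, the function $E\omega$ is a sum of at most $\ell+1$ parts. One starts from $\omega$, and each of the others starts from $\pm e_c$ at a factor that is not preceded by a difference. In each part, a final word is reached along at most $2^{\ell'}$ paths.

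In a final word with current color $x$, every single or pair except the last uses only the at most $2\ell$ colors occurring in $E$. A difference $1-D_c^b$ kills states whose current color is not $c$. Each state in $e_c$ contains $c$ or has coefficient at most $2\beta$. So each of the $i$ colors accounts for an entry of the word, apart from the probes and the final $x$, or for a coefficient $2\beta$.

We bound the word by (G2), undoing the centering except at the centered probes, as in \eqref{wbound}. Each probe then contributes at most $4$, and a centered one at most $\theta$. Every other bar or single contributes at most $4/q$, and $1/m(x)\leq100q$. For $i\geq1$, the words without pairs thus contribute at most $C^{1+\ell'}\theta^t\ell(C\ell/q)^i$. For $i=0$, the same count bounds the main word by $C^{1+\ell'}\theta^t$, and all the rest by $C\ell/q$ times this.

A word with pairs has $k$ singles. These words contribute at most
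$$C^{1+\ell'}\theta^{t-1}\ell K\bigl(C\ell\sqrt K/q\bigr)^{\max(i,k)}\leq C^{1+\ell'}\theta^tq^{-2}\zeta^i.$$
We lose one $\theta$ here because the other entry of the last pair is unrestricted, and could be the color of a centered probe.

If the last probe is $qH_a$, every word begins with $\bar a$, and we use the second bound in (G2) instead. If there are only tests, the main word is the single $x$, which contributes $1$ unless a test has color $x$.
\end{proof}

A \emph{monomial} is a tensor product over the children of products as above, in which at most one child, called \emph{special}, has factors other than tests. It \emph{blocks} $u$ if it applies a test of color $x_u$ to $u$. It \emph{holds} its special child and the children that it blocks. In a list of monomials, one is \emph{isolated} if it shares with the others no held child, and no color of a test or difference.

\begin{Prop}\label{many}
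Consider a product of at most $\ell\leq L^9$ monomials, with at most $\ell$ factors on each child and at most $\ell$ differences and probes in all. Suppose it blocks $b$ children and has $t$ centered probes, each as in Proposition \ref{one}. Let $i(u)$ be the value of $i$ for the child $u$. Let $J$ be a set of isolated monomials without centered probes, and replace each $X\in J$ by $X-\ev X$. The bracket of the resulting product has modulus at most
$$C^\ell\,d^{-|J|/3}\,\theta^t\,2^{-b}\prod_uz_{i(u)}.$$
If the last probe on $u$ is $qH_a$ and belongs to a monomial outside $J$, the bound may be multiplied by $qg_u(a)$.
\end{Prop}

\begin{proof}
Write $X=\bigotimes_uX_u$. For $I\subseteq J$, let $Y_u(I)$ be the bracket on the child $u$ in which $X_u$ is replaced by $X_u-\ev{X_u}$ for $X\in I$, and by $\ev{X_u}$ for $X\in J\setminus I$. The quantity to be bounded is $\sum\prod_uY_u(I_u)$, summed over families with $\bigcup_uI_u=J$. Its modulus is at most
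$$d^{-|J|/3}\prod_u\Sigma_u,\qquad\text{where}\quad\Sigma_u=\sum_{I\subseteq J}d^{|I|/3}|Y_u(I)|.$$
At most one member of $J$ holds $u$; call it the owner. For any other $X\in J$, we have $\ev{X_u}=1+O(\ell/q)$. Also $X_u-1$ telescopes into at most $\ell$ products, each containing a difference whose color is not $x_u$ and is tested by no other monomial. By Proposition \ref{one}, each member of $I$ other than the owner therefore gains a factor $C\ell\zeta$.

Suppose $u$ is not held. Then $|Y_u(\emptyset)|\leq1+C\ell/q$. If $|I|=1$, the bracket would vanish without the other monomials, and telescoping their tests gains a second factor. So $|Y_u(I)|\leq(C\ell\zeta)^{\max(2,|I|)}$ for $I\neq\emptyset$. Since $d^{2/3}\zeta^2\leq d^{-1.1}$, we get $\Sigma_u\leq1+C\ell/q$.

Suppose $u$ is blocked but not special. If $I$ is empty or consists of the owner, then $Y_u(I)=O(\ell/q)$. Every other $I$ has a member that is not the owner. Thus $\Sigma_u\leq d^{2/3}\zeta L^C\leq1/2$.

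Suppose $u$ is special. If $I$ consists of the owner, the other monomials act on $u$ only by tests, whose colors differ from $x_u$ and from those tested by the owner. The bracket would vanish without them, so telescoping gains $C\ell\zeta$ here too. Hence $\Sigma_u$ is at most a constant times the bound of Proposition \ref{one} for the original product on $u$.

Multiplying the three bounds over the children gives the result.
\end{proof}

To apply this, we expand the operators of the letters about scalars. Let $r_c^b,r_c,\alpha^b,\alpha$ be the brackets of $\bD_c^b,\bD_c,A^b,A$ for $P=\emptyset$, and put $\bar N_u=\sum_cr_cg_u(c)$. If $c$ is blocked, then $r_c^b=0$. If $c$ is free, (G2) gives $\ev{D^b_{u,c}}=1+m_u(c)\mathbf 1[x_u\neq b]+o(1/q)$. So in this case $r_c=e^{\mu_c}+o(1)$ and $1-o(1)\leq r_c^b\leq e^{\mu_c}+o(1)$. Let $\gamma\leq1$ be $\beta$ times the number of blocked colors. Since $\sum_c(e^{\mu_c}-1)\leq(e-1)d$,
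\begin{equation}\label{ranges}
0.6\leq\alpha,\alpha^b\leq1.7,\qquad e-1-\gamma-o(1)\leq\bar N_u\leq4.7.
\end{equation}
With $c$ uniform in $[q]$, we have
\begin{gather*}
A-\alpha=\E[\bD_c-r_c],\qquad A^b-\alpha^b=\E[\bD_c^b-r_c^b],\\
N_u-\bar N_u=\E[(\bD_c-r_c)qH_{u,c}]+\E[r_c\,q(H_{u,c}-g_u(c))].
\end{gather*}
Call the operators inside these expectations \emph{fluctuations}.

Truncate the Neumann series for $A^{-1}$ and $(A^b)^{-1}$ after $L^5$ terms. For words with at most $2L^3+1$ letters, Proposition \ref{inverse} shows that this changes the values and centered values by at most $\exp(-\delta L^5)$. This is negligible in all the bounds below, and we ignore it.

Now expand all polynomials in $A,A^b,N_u$ about $\alpha,\alpha^b,\bar N_u$. Each of $qM_a$, $qM_{\bar a}$ and $q^2M_{(b,c)}$ becomes a linear combination of \emph{terms}. A term is the expectation of a product of some number $j$ of fluctuations and boundedly many other factors. The expectation is over independent uniform colors and at most one set $V$. (We write $|P|/q=\E\mathbf 1[c\in P]$.) A term contains at most one $\Gamma_{u,c}^\lambda$; if it does, it is summed over its special child $u$.

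By \eqref{ranges}, the coefficients of the terms with $j$ fluctuations have total modulus at most $C(CL)^j$, even after each is maximized over $u$. Indeed, $|1-\alpha|$, $|1-\alpha^b|$ and $|1-\bar N_u/5|$ are at most $0.9$, and the $j$th Taylor coefficient of $\chi$ at $\alpha$ is at most $(CL)^j\chi(\alpha)$. In particular:
\begin{itemize}
\item the terms of $q(Q_a-S_a)\chi(A)$ carry an extra factor $\chi(\alpha)$;
\item in the first letter of a word, where $P=\emptyset$ and no flag is set, the terms of $qS_aR(1-\chi(A))$ carry an extra factor $e^{-\delta L}$.
\end{itemize}

\begin{Prop}\label{centered}
Let $h$ be a simple word with $n$ bars and singles and $p$ pairs, where $n+p\leq2L^3$. Then
\begin{equation}\label{c1}
|w'^\circ(h)|\leq q^{-|h|}d^{-n/6}L^{C(n+p)}.
\end{equation}
If $a$ is free and $\bar ah$ is a simple word, then
\begin{equation}\label{c2}
|w'^\circ(a;h)|\leq\frac{\eta+G_a+\chi(\alpha)}q\,q^{-|h|}d^{-n'/6}L^{C(1+n+p)},
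\end{equation}
where $n'=n$ if the bars and singles of $h$ have free colors, and $n'=n-1$ otherwise. Finally, for free $a$, the terms containing a fluctuation contribute $o(g_u(a))$ to $q\ev{B_{u,a}}$ and $o(\chi(\alpha))$ to $q\ev{(Q_a-S_a)\chi(A)}$, while $q\ev{S_aR(1-\chi(A))}=o(\eta)$.
\end{Prop}

\begin{proof}
For \eqref{c1}, choose a term for each of the $s=n+p$ letters, with $j$ fluctuations in all. The number of factors is $\ell\leq C(s+j)\leq L^9$. Once the random colors, the sets $V$ and the special children are fixed, each letter gives an operator. Let $Z$ be the alternating sum defining $w'^\circ(h)$, formed with these operators; a deleted letter is evaluated alone, with $P=\emptyset$. By multilinearity, it is enough to sum and average $|Z|$.

We make the choices in the following order, and count certain coincidences as \emph{accidents}. The colors of $h$ are called fixed.
\begin{enumerate}
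\item Choose the random colors, except those of centered probes. A color equal to a fixed or earlier color is an accident.
\item Choose the sets $V$. Let $\mathcal B$ consist of the children $u$ for which $x_u$ is the color of a factor $\bD$ or $\tbD$ (possibly in a fluctuation), or of a factor $\Gamma$ whose set $V$ contains $u$.
\item Choose the child $u$ of each $\Gamma_{u,c}^\lambda$, first for those with $x_u=c$ and then for the others. A choice with $x_u\neq c$ is an accident if $u$ is in $\mathcal B$ or was chosen before, unless the same pair $(u,c)$ was chosen before.
\item Choose the colors of the centered probes. A color equal to a fixed or earlier color, or to $x_u$ for a special $u$, is an accident.
\end{enumerate}
Let $\tau$ be the number of accidents. Call a bar or single \emph{clean} if it shares no color and no held child with another letter. Call a fluctuation clean if its color occurs nowhere else and is not $x_u$ for a special $u$. A group of $i\geq2$ coinciding objects causes at least $i-1$ accidents. So at most $2\tau$ bars and singles, and at most $2\tau$ fluctuations, are not clean.

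We apply Proposition \ref{many} in two ways. First, expand the alternating sum over the letters that are not clean, and split each fluctuation into its two summands. Take for $J$ the clean letters. These neither affect nor are affected by other letters through $P$, so their alternating sum is precisely the centering in that proposition. Second, expand the whole alternating sum, and split only the fluctuations that are not clean. Take for $J$ the factors $\bD$ of the clean fluctuations, and keep the clean centered probes.

In both cases we apply the proposition separately to each deleted letter, and use $z_iz_{i'}\leq z_{i+i'}$. Since $r_c^b=0$ for blocked $c$, every child of $\mathcal B$ that is not special is blocked in each nonzero summand. With $\Lambda=C^\ell2^{-|\mathcal B|}\prod_uz_{i(u)}$, the two bounds are $|Z|\leq\Lambda d^{-(n-2\tau)/3}$ and $|Z|\leq\Lambda\theta^{j-2\tau}$. Their geometric mean gives
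\begin{equation}\label{Z}
|Z|\leq\Lambda\,d^{-n/6}\,\theta^{j/2}\,d^{0.35\tau}.
\end{equation}

Now sum in the reverse order. Each color in step (4) contributes at most $1+C\ell d^{0.35}/q\leq2$. Let $\nu_c$ be the number of children with $x_u=c$. In step (3), a factor $\Gamma$ of color $c$ has $\nu_c$ choices with $x_u=c$. Its accidental choices contribute at most $(|\mathcal B|+s)\zeta d^{0.35}$, and its remaining choices at most $dz_1+s$. The total is at most $(\nu_c+1)(|\mathcal B|+L^C)$.

Allot $2^{-|\mathcal B|/s}$ to each $\Gamma$. We have $(|\mathcal B|+L^C)2^{-|\mathcal B|/2s}\leq L^C$. The number of children in its set $V$ with $x_u=c$ is uniform on $\{0,\dots,\nu_c\}$, and is at most $|\mathcal B|$. These numbers are independent, so averaging in step (2) replaces each $(\nu_c+1)2^{-|\mathcal B|/2s}$ by at most $\sum_{i\geq0}2^{-i/2s}\leq4s$. Each color in step (1) again contributes at most $2$. The total is thus at most
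\begin{equation}\label{total}
L^{Cs}\,d^{-n/6}\,(C\sqrt\theta)^j.
\end{equation}
As $L\sqrt\theta=o(1)$, summing over the terms with their coefficients proves \eqref{c1}.

For \eqref{c2}, there is an additional first letter \eqref{Mbar}, which is not centered. For its first summand and its last two, the same argument applies, with the extra factors $\eta$, $\chi(\alpha)$ and $e^{-\delta L}$. We use \eqref{baker} for the last of these.

In the two sums over $u$ in \eqref{Mbar}, fix $u$. The factor of $\Phi_u\Gamma_{u,a}^{1-\beta}\Omega$ on this child is $\Phi([a]+\sum_{b\neq a}[\bar ab])$. Since $a$ is protected from now on, a state with current color $a$ keeps that color. It contributes nothing, because $a$ is free. So we may replace this factor by $\Phi H_a\omega$. In both sums, the last probe on $u$ is then $qH_a$, as the flag prevents later ones. Proposition \ref{many} supplies a factor $qg_u(a)$.

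In the first sum, converting $H_a$ to a probe leaves a factor $1/q$. In $B_{u,a}$, either the random color of $\Gamma$ is $x_u$, which has probability $1/q$, or we gain a factor $z_1$. Now repeat the summation, regarding $u$ as already chosen and $x_u$ as an extra fixed color. The only change is that a bar or single of color $x_u$ may fail to be clean without an accident. We get \eqref{total} multiplied by $g_u(a)$, with $s=1+n+p$ and with $n'$ in place of $n$. Summing over $u$ proves \eqref{c2}.

The final assertions are the case $h=\emptyset$ of these bounds, since the sum over $j\geq1$ is $O(L^C\sqrt\theta)=o(1)$.
\end{proof}

It remains to study the terms without fluctuations. They involve the numbers
\begin{gather*}
\rho_c=\int_0^1(1-s)^{\nu_c}e^{s\mu_c}ds,\qquad\rho_c'=\int_0^1(1-s)^{\nu_c-1}e^{s\mu_c}ds\quad(\nu_c\geq1),\\
t_u=\frac{\rho'_{x_u}-\sum_cm_u(c)\rho_c}{\bar N_u},\qquad\psi_a=1+\sum_ug_u(a)t_u.
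\end{gather*}

\begin{Prop}\label{scalar}
For free $a$ and $P=\emptyset$,
$$q\ev{Q_a}=e^{\mu_a}\psi_a+o(1)\qquad\text{and}\qquad\beta-\ev{Q_a}\geq\beta(\eta+\delta G_a).$$
Moreover $\psi_a\geq-o(1)$, and $\psi_a\geq0.04$ if $\alpha\leq1.2$.
\end{Prop}

\begin{proof}
Consider $\bD_aH_{u,a}\Gamma^1_{u,c}$ for $c\neq a$ and fixed $V$. By (G2) and (T3), its bracket on $u$ is $g_u(a)(1+o(1))$ if $x_u=c$. Otherwise it is
$$\frac{w_u(\bar a\bar cx_u)-\beta w_u(\bar ax_u)}{(1-\beta)m_u(x_u)}=g_u(a)\bigl(-m_u(c)+o(1/q)\bigr).$$
On another child $u'$, the bracket is $O(1/q)$ if $u'\in V$ and $x_{u'}=c$. Otherwise it is $1+m_{u'}(a)+m_{u'}(c)\mathbf 1[u'\in V]+o(1/q)$. The average over $V$ of the product over $u'\neq u$ is therefore $e^{\mu_a}\rho_c+o(1)$, with $\rho_c'$ instead if $x_u=c$. (If $\nu_c>\sqrt d$, both expressions are $o(1)$. If not, the children of color $c$ contribute $o(1)$ to $\mu_c$.) The color $c=a$ contributes $o(g_u(a))$, by Proposition \ref{one}. Summing over $c$ and using Proposition \ref{centered},
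\begin{equation}\label{B}
q\ev{B_{u,a}}=g_u(a)\bigl(e^{\mu_a}t_u+o(1)\bigr).
\end{equation}
We also have the exact formula
\begin{equation}\label{Dt}
\frac1q\ev{\tbD_a}=\beta(1-\eta)\prod_u\Bigl(1-\frac{w_u(\bar ax_u)}{m_u(x_u)}\Bigr),
\end{equation}
in which the fraction is $g_u(a)(1+o(1))$. Since $e^{\mu_a}/q=(1+o(1))\beta e^{-G_a}$, the first claim follows.

Next we show that $t_u\leq1-\delta$. By (G1), each $m_u$ gives mass at least $(q-2d)/(100q)$ to the free colors. Hence
$$\bar N_u+\sum_cm_u(c)\rho_c\geq\beta\sum_{c\text{ free}}(1+\mu_c/2)-o(1)\geq e-1+\delta.$$
As $\rho'_{x_u}\leq e-1$, the bound on $t_u$ follows from \eqref{ranges}. With $G=G_a\leq1$, \eqref{B} and \eqref{Dt} now give
$$1-\ev{Q_a}/\beta\geq\eta+1-e^{-G}\bigl(1+(1-\delta)G\bigr)-o(G)\geq\eta+\delta Ge^{-G}-o(G).$$
This is the second claim.

For the last claims, note that $\rho'_c\geq1/\nu_c$, that $\rho_c\leq1$ for blocked $c$, and that $\rho_c\geq1$ for free $c$. By \eqref{ranges},
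$$-t_u\leq\frac{1-1/\nu_{x_u}+\sum_{c\text{ free}}m_u(c)(\rho_c-1)}{e-1-\gamma}+o(1),$$
and the numerator is nonnegative. Multiply by $g_u(a)\leq\beta$ and sum over $u$. We have $\beta\sum_u1/\nu_{x_u}=\gamma$. For free $c$, we have $\mu_c(\rho_c-1)=e^{\mu_c}-1-\mu_c\leq\frac{e-2}{e-1}(e^{\mu_c}-1)$. Therefore
$$1-\psi_a\leq\frac{1-\gamma+(e-2)F}{e-1-\gamma}+o(1),\qquad\text{where}\quad F=\frac\beta{e-1}\sum_{c\text{ free}}(e^{\mu_c}-1).$$
Always $F\leq1$, so $\psi_a\geq-o(1)$. Also $(e-1)F=e(\alpha-1)+\gamma+o(1)$. If $\alpha\leq1.2$, this gives $F\leq0.9$, and then $\psi_a\geq0.1(e-2)/(e-1)-o(1)\geq0.04$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{marg}]
The necessity of $q\geq q_*$ was recalled in the introduction. For sufficiency, we begin by showing that $W'$ is good whenever $W$ is.

Let $a$ be free. By \eqref{Ma} and Proposition \ref{centered},
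$$m'(a)=(1-\chi(\alpha))\ev{Q_a}+\chi(\alpha)\frac{e^{\mu_a}}{q\alpha}+o\Bigl(\frac{\chi(\alpha)+\eta}q\Bigr).$$
By Proposition \ref{scalar}, $qm'(a)\geq0.02-o(1)$ if $\alpha\leq1.2$, and $qm'(a)\geq1/(4\cdot1.7)-o(1)$ otherwise. For the upper bound, if $\alpha\geq1.1$ then $e^{\mu_a}/(q\alpha)\leq0.95\beta$. If $\alpha<1.1$, then $\chi(\alpha)=o(\eta)$ by \eqref{baker}. In both cases Proposition \ref{scalar} yields
\begin{equation}\label{gap}
g'(a)=\beta-m'(a)\geq\delta\,\frac{\eta+G_a+\chi(\alpha)}q.
\end{equation}
This proves (G1).

In (G2) there is nothing to prove if $n=p=0$. Suppose that $1\leq n+p\leq L^3$. The first bound follows from \eqref{c1}. So does the second when $a$ is blocked, because then $g'(a)=\beta$ and $w'^\circ(a;h)=w'^\circ(\bar ah)+\beta w'^\circ(h)$. When $a$ is free, \eqref{c2} and \eqref{gap} reduce the second bound to
$$d^{-n'/6}L^{C(1+n+p)}\leq\theta^nK^p.$$
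This holds if $n\geq2$, if $n'=n$, or if $p\geq1$, since $K=\theta^{-2}$. The case left over is $h=c$ or $h=\bar c$ with $c$ blocked. There $w'^\circ(a;h)=0$, by (T1) and (T2).

If $n+p>L^3$, then $p\geq L^3/2$. By \eqref{crude}, both centered values are at most $e^{CL^2}(C/q^2)^p$. This is enough, since $n\leq2k$ and $g'(a)\geq\delta\eta/q$. So $W'$ is good.

To start the recursion we need a good table of height $0$, that is, a number for each word. Let $W_0(h)$ be a product over the letters, with $P$ as before. A single, bar or pair with unprotected colors contributes, respectively,
$$\frac1{q-|P|},\qquad\beta-\frac1{q-|P|},\qquad\frac1{(q-|P|)^2}.$$
Other letters contribute $0$ or $\beta$, as (T3) dictates. Only (G2) needs comment. For simple $h$, the centered value is the product of the $n$ numbers $w(o)$ and the mixed difference over $\{0,1\}^n$ of a function
$$\Bigl(q-\sum_is_i\Bigr)^{-2p}\ \prod_{i=1}^n\bigl(1+s_i\varphi_i(s_1+\dots+s_{i-1})\bigr),$$
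where $\varphi_i(s)$ is analytic and $O(|s|/q)$ for $|s|\leq q/2$. On the polydisc $|s_i|\leq\sqrt d$, this function is bounded by $(2/q)^{2p}(Cn)^n$. Cauchy's estimate bounds the difference by $(2/q)^{2p}(Cn/\sqrt d)^n$, as required. An initial $\bar a$ contributes $g(a)$ and adds $1$ to each sum, and the same estimate applies.

Let $W_{n+1}=W_n'$, and give the coloring of $T_n$ with root color $a$ and remaining colors $y$ the probability $\mathbf P_n(a,y)=W_n(a;y)$. By (T1), (T2) and (G1), this is a probability measure on proper colorings. The construction treats all colors alike and all children alike. So $\mathbf P_n$ is symmetric, and invariant under the automorphisms of $T_n$.

For $1-$dependence, summing $\mathbf P_n$ over the color of the root gives $W_n(\emptyset)=\mathbf P_{n-1}^{\otimes d}$. Because $f_h$ is balanced, summing \eqref{rec} over $x_u$ gives $W(\emptyset;y_u)$ times a function of the other colors. By induction and \eqref{rec}, summing any $W_n(h)$ over the color of a vertex at height $i$ gives $W_i(\emptyset)$ on its descendants, times a function of the other colors. Thus under $\mathbf P_n$, the components left by deleting any one vertex are independent. Applying this repeatedly, the same is true when any set of vertices is deleted.

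For consistency, balance shows that the total mass of $W'(h)$ does not depend on the good table $W$. So the total mass of $W_n(h)$ is the same for all $n\geq1$. The functions $f_h$ do not depend on the table either. By induction and \eqref{rec}, the marginal of $W_n(h)$ on the $i$ levels below the root is therefore the same for all $n>i$.

Given a finite subset of $\T_\Delta$, choose a common ancestor, and color it and its descendants to depth $n$ by $\mathbf P_n$. For large $n$ the marginal on the subset does not depend on $n$. It does not depend on the ancestor, since $\mathbf P_n$ restricts to $\mathbf P_{n-1}$ on the subtree of a child. Kolmogorov's theorem now gives a symmetric $1-$dependent coloring $X$ of $\T_\Delta$ with $q=\lceil q_*\rceil$ colors, invariant under the automorphisms fixing the end. For $\Delta=2$, take instead the $4-$coloring of \cite{HL1,HL2}.

Finally, let $\pi$ be a distribution with $\max_a\pi(a)\leq1/q$. The vector $q\pi$ is a convex combination of indicators of $q-$element sets. So there is a random $q-$element list that contains each $a$ with probability $q\pi(a)$. By averaging, we may take its law to be invariant under the permutations preserving $\pi$. Give the vertices independent lists $\mathcal L_v$ with this law. On each edge $uv$, independently choose a uniform bijection between $\mathcal L_u$ and $\mathcal L_v$ among those that fix $\mathcal L_u\cap\mathcal L_v$ pointwise.

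As in correspondence coloring \cite{DP}, the absence of cycles lets us choose bijections $\phi_v:[q]\to\mathcal L_v$ compatible with those on the edges. Take $X$ independent of all these choices, and put $Y_v=\phi_v(X_v)$. If $Y_u=Y_v$ for neighbors $u,v$, then $X_u=X_v$; so $Y$ is proper. Its marginal is $\pi$.

Condition on the lists and bijections. The restrictions of $Y$ to the components of any vertex set are then independent. By the symmetry of $X$, the law of each depends only on the lists and edge bijections inside that component. Hence $Y$ is $1-$dependent and has the required invariance. This proves Corollary \ref{marg}. Taking $\pi$ uniform on any number of colors that is at least $\lceil q_*\rceil$ proves Theorem \ref{main}.
\end{proof}

\end{document}
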